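# A short proof of Medini's theorem on perfect set properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medini proved that 𝔟 > ω₁ holds if and only if, in every separable metrizable space, the perfect set property for closed sets implies the perfect set property for analytic sets. His counterexample under 𝔟 = ω₁ rests on an Aronszajn tree of perfect sets and a forcing argument. We obtain a counterexample by listing the initial segments of an arbitrary unbounded family of size ω₁, and verify it with one short compactness argument.

## 1. Introduction

All spaces are separable and metrizable. A *Cantor set* is a homeomorphic copy of $2^\omega$. A subset of a space $X$ is *analytic in $X$* if it equals $A\cap X$ for an analytic subset $A$ of some Polish space containing $X$. In particular, closed and $G_\delta$ subsets of $X$ are analytic in $X$.

A space $X$ has $\mathsf{PSP}(\Gamma)$ if every uncountable $\Gamma$ subset of $X$ contains a Cantor set. As usual, $\mathfrak b\ge\omega_1$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination $\le^*$.

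**Theorem** (Medini [3, Theorem 14 and the proof of Proposition 19]). *The following are equivalent.*

1. $\mathfrak b>\omega_1$.
2. *Every space with* $\mathsf{PSP}(\text{closed})$ *has* $\mathsf{PSP}(\text{analytic})$.
3. *Every subspace of $2^\omega$ with* $\mathsf{PSP}(\text{closed})$ *has* $\mathsf{PSP}(G_\delta)$.

### Previous work

The difficulty lies in refuting (3) when $\mathfrak b=\omega_1$. The only proof I know of in the literature is that of [3], which has three stages.

* First, an Aronszajn tree of perfect sets is built by transfinite recursion and fusion. This is due to Todorčević; see [1, proof of Theorem 4].
* Next, a forcing argument of Miller turns this tree into a set with the *Grinzing property*. This is an uncountable $W\subseteq 2^\omega$ such that every uncountable subset of $W$ contains $\omega_1$ uncountable sets with pairwise disjoint closures in $2^\omega$.
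* Finally, the counterexample is built from the graph of a bijection between a $<^*$-increasing unbounded $\omega_1$-sequence and $W$.

Zdomskyy [3, Proposition 20] gave a shorter argument assuming that a Luzin set exists. As noted there, this hypothesis does not follow from $\mathfrak b=\omega_1$, so his argument does not give the equivalence.

### What is new

The contribution of this note is the set $Z$ and the Claim in Section 2, which replace all three stages. The proof uses no tree, fusion, forcing or transfinite recursion. It needs no auxiliary special set of reals, such as a Grinzing set, a $\lambda'$-set or a Hausdorff gap. The unbounded family and its enumeration are arbitrary.

The proof of (1)⇒(2) is essentially Medini's. We also keep the general form of his example, a small set together with a $\sigma$-compact remainder, which he credits to a suggestion of Kunen. Listing each initial segment of $\omega_1$ as an $\omega$-sequence is a classical device, familiar from Ulam's matrix [5] and from Sierpiński's work [4].

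Section 2 is the complete proof. Section 3 contains two complements that the proof does not use.

## 2. The proof

Write $N=\omega^\omega$. We use two textbook facts.

**(A)** *Every uncountable $\sigma$-compact space contains a Cantor set.* One of the compact pieces is uncountable, and the Cantor–Bendixson theorem applies to it [2, 6.2 and 6.4].

**(B)** *A subset of $N$ is $\le^*$-bounded if and only if it lies in a $\sigma$-compact subset of $N$.* Indeed, compact subsets of $N$ are pointwise bounded, and countably many functions have a common $\le^*$-bound. Conversely, $\{f:f\le^* g\}$ is the union of the compact sets $\{f:f\le h\}$, where $h$ ranges over the finite modifications of $g$.

### (1)⇒(2)

Let $X$ have $\mathsf{PSP}(\text{closed})$. Let $A$ be analytic in a Polish space containing $X$, with $A\cap X$ uncountable. Take a continuous surjection $\varphi:N\to A$ and a set $E\subseteq N$ of size $\omega_1$ such that $\varphi[E]\cap X$ is uncountable.

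By (1) and (B), $E$ is covered by countably many compact sets $L_n\subseteq N$. So some $\varphi[L_n]\cap X$ is uncountable. This subset of $A\cap X$ is closed in $X$, and hence contains a Cantor set.

### (2)⇒(3)

This is immediate, since $G_\delta$ sets are analytic.

### (3)⇒(1)

Suppose that $\mathfrak b=\omega_1$, and let $\{b_\alpha:\alpha<\omega_1\}\subseteq N$ be any unbounded family. For each $\alpha<\omega_1$, choose a sequence $z_\alpha\in N^\omega$ with

$$\{z_\alpha(n):n\in\omega\}=\{b_\beta:\beta\le\alpha\}.$$

Give $\omega+1$ the order topology and let $C=(\omega+1)^\omega\supseteq N$. The space $C^\omega$ is compact, and it embeds in $2^\omega$ because $\omega+1$ does. Define

$$Z=\{z_\alpha:\alpha<\omega_1\},\qquad R=C^\omega\setminus N^\omega,\qquad X=Z\cup R .$$

The set $R=\bigcup_{n,k}\{x\in C^\omega:x(n)(k)=\omega\}$ is $\sigma$-compact, so $Z=X\setminus R$ is $G_\delta$ in $X$. Also, $Z$ is uncountable, since its members together have uncountably many terms.

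**Claim.** *If $K\subseteq C^\omega$ is compact and $K\cap R$ is countable, then $K\cap Z$ is countable.*

*Proof.* The sequences in $K\cap R$ have only countably many terms altogether, so some $b_\beta$ is not among these terms. Thus the $\sigma$-compact set

$$L=\bigcup_{n\in\omega}\{x\in K:x(n)=b_\beta\}$$

misses $R$, which means that $L\subseteq N^\omega$. The coordinate projections are continuous, so

$$S=\bigcup_{m\in\omega}\{x(m):x\in L\}$$

is a $\sigma$-compact subset of $N$. By (B), some $b_\gamma$ is not in $S$. Hence no sequence in $K$ has both $b_\beta$ and $b_\gamma$ as terms. Therefore $z_\alpha\notin K$ for all $\alpha\ge\max\{\beta,\gamma\}$. ∎

By the Claim, every compact subset of $Z$ is countable. So $Z$ contains no Cantor set, and $X$ does not have $\mathsf{PSP}(G_\delta)$.

Now let $F$ be an uncountable closed subset of $X$, and let $K$ be its closure in $C^\omega$. Then $F=(K\cap Z)\cup(K\cap R)$, so $K\cap R$ is uncountable by the Claim. By (A), this $\sigma$-compact subset of $F$ contains a Cantor set. Thus $X$ has $\mathsf{PSP}(\text{closed})$, and (3) fails. This proves the Theorem. ∎

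## 3. Two complements

### 3.1. The Grinzing property

The proof above bypasses the Grinzing property. However, the same sequences give a short proof of Miller's result as well, by Ulam's pigeonhole argument.

**Proposition** (Miller [3, Corollary 11]). *In ZFC, some subset of $2^\omega$ has the Grinzing property.*

*Proof.* Take distinct points $r_\alpha\in2^\omega$ for $\alpha<\omega_1$. Let $w_\alpha$ be an $\omega$-sequence with range $\{r_\beta:\beta\le\alpha\}$. Then $W=\{w_\alpha:\alpha<\omega_1\}$ is an uncountable subset of $(2^\omega)^\omega\cong2^\omega$.

Let $Y\subseteq W$ be uncountable. Each $r_\beta$ is a term of all but countably many members of $Y$. So there is $n_\beta\in\omega$ such that $Y_\beta=\{y\in Y:y(n_\beta)=r_\beta\}$ is uncountable. Fix $n$ such that $n_\beta=n$ for uncountably many $\beta$. The corresponding sets $Y_\beta$ lie in the pairwise disjoint closed sets $\{x:x(n)=r_\beta\}$. ∎

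### 3.2. A caution about $G_\delta$ sets

The equivalence of (2) and (3) does not mean that $\mathsf{PSP}(G_\delta)$ implies $\mathsf{PSP}(\text{analytic})$ for each individual space. That implication is asserted in Corollary 22 of the arXiv version of [3], but it fails under CH, as the following Luzin-type construction shows. Medini's main theorem does not depend on that corollary.

Assume CH. Take a Borel set $A\subseteq2^\omega$ that is not a countable union of $G_\delta$ sets [2, 22.4]. List as $\{G_\alpha:\alpha<\omega_1\}$ the $G_\delta$ subsets of $2^\omega$ contained in $A$. Choose $a_\alpha\in A\setminus\bigcup_{\beta\le\alpha}G_\beta$, and put

$$Y=\{a_\alpha:\alpha<\omega_1\},\qquad X=Y\cup(2^\omega\setminus A).$$

The set $Y$ meets each $G_\beta$ in a countable set, so it contains no Cantor set. Every singleton of $A$ is some $G_\beta$, so each point is chosen only countably often, and $Y$ is uncountable. Since $Y=A\cap X$, the space $X$ does not have $\mathsf{PSP}(\text{analytic})$.

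Now let $G\subseteq2^\omega$ be $G_\delta$. If the Borel set $G\setminus A\subseteq G\cap X$ is uncountable, it contains a Cantor set [2, 13.6]. Otherwise $G\cap A$ is obtained from $G$ by removing countably many points. It is then some $G_\beta$, and so $G\cap X$ is countable. Hence $X$ has $\mathsf{PSP}(G_\delta)$.
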